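\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\dist}{dist}
\newcommand{\E}{\mathbb E}

\title{Long Paths in Digraphs of Given Girth and Out-Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheng and Keevash conjectured that every digraph of girth $g$ and minimum
out-degree $d$ has a directed path of length $\Omega(gd)$.  This is a
constant-factor form of Thomass\'e's strengthening of the
Caccetta--H\"aggkvist conjecture.  They singled out regular digraphs as an open
case, and for these they obtained $\Omega(gd/\log d)$.  We settle that case.
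More generally, we prove the conjecture for every $g$ when the in-degrees are at
most $e^{O(d)}$, and for arbitrary in-degrees when $g=O(d/\log d)$.  If the
in-degrees are at most $e^{o(d)}$, or if $g=o(d/\log d)$, we find a path of
length $(1/2-o(1))gd$, and the constant $1/2$ is optimal.  The proof adapts
Sivashankar's count of orderings for the rainbow cycle number.  We do not prove
the conjecture when the girth and the in-degrees both exceed these ranges.
\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a finite digraph without loops or parallel arcs; opposite arcs are
allowed.  Paths, walks and cycles are directed, and their length is their number
of arcs.  The \emph{girth} of $D$ is the length of a shortest cycle, and
$\ell(D)$ is the length of a longest path.  If $D$ has minimum out-degree
$d\ge1$ and girth $g$, then a maximal path and a shortest cycle show that
\begin{equation}\label{eq:trivial}
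  \ell(D)\ge d
  \qquad\text{and}\qquad
  \ell(D)\ge g-1.
\end{equation}
The Caccetta--H\"aggkvist conjecture \cite{CH} asserts that $D$ has more than
$(g-1)d$ vertices.  It is known up to a constant factor \cite{CS}; see
\cite{Sullivan} for its history.  Thomass\'e proposed the stronger statement
that the two bounds in \eqref{eq:trivial} multiply, so that
$\ell(D)\ge(g-1)d$.

For $g=3$, this was proved asymptotically by Ren, Xue and Yang \cite{RXY}, and
then exactly in \cite{ChengFolz} and \cite{Elementary}.  For larger girth it is
false.  Bai and Manoussakis \cite{BM} found counterexamples for even $g\ge4$, and
Cheng and Keevash \cite{CK} found them for all $g\ge4$.  In the latter examples
the longest path has length about $gd/2$.

Cheng and Keevash therefore conjectured that $\ell(D)\ge cgd$ for an absolute
constant $c>0$.  They proved $\ell(D)\ge2d(1-1/g)$ in general.  With the Lov\'asz
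Local Lemma they also proved $\ell(D)=\Omega(gd/\log d)$ when all in-degrees are
$O(d)$.  They recorded two open special cases: whether the conjecture holds for
regular digraphs, and whether $\ell(D)/d$ tends to infinity with $g$.  Both
answers are yes, by the following theorem.

\begin{samepage}
\begin{theorem}\label{thm:main}
Let $d\ge1$ and $g\ge2$ be integers.  Let $D$ be a digraph with minimum
out-degree at least $d$, girth at least $g$, and maximum in-degree $\Delta$.
Put $\Lambda=\min\{\Delta,d^{\,g}\}$.  Then
\begin{equation}\label{eq:linear}
  \ell(D)\ge\frac{gd}{303\,\Lambda^{3/d}}
\end{equation}
and
\begin{equation}\label{eq:sharp}
  \ell(D)\ge\left(\frac12-3\sqrt{\frac{\ln\Lambda}{d}}\right)gd.
\end{equation}
\end{theorem}
\end{samepage}

Table~\ref{tab:progress} compares these bounds with earlier ones.  The theorem
does not prove the whole conjecture: it leaves open the case in which both
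$\Delta^{1/d}$ and $g\log d/d$ are unbounded.

Our starting point is Sivashankar's linear bound on the rainbow cycle number
\cite{Siv}.  He builds one path for each ordering of $k$ vertex classes by
following in-neighbors backwards.  Two orderings cannot produce the same vertex
set without creating a cycle, so $k!$ is at most the number of transversals.  We
apply this count to $k$ random in-neighbors of a vertex, where the excluded
cycles are those shorter than $g$.  It yields a random way to extend a path
backwards that is unlikely to run through the out-neighborhood of any given
vertex too quickly.

Two other ingredients are standard in other settings.  Lemma~\ref{lem:half} is
the existence of a maximal lottery from social choice \cite{Fishburn}.  The
weights in Proposition~\ref{prop:search} are an exponential potential of the
kind used by Erd\H{o}s and Selfridge \cite{ES} and by Raghavan \cite{Raghavan}.

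\begin{table}[t]
  \centering
  \small
  \begin{tabular}{@{}p{0.62\textwidth}p{0.28\textwidth}@{}}
    \toprule
    Assumption & Lower bound on $\ell(D)$ \\
    \midrule
    none \cite{CK} & $2d(1-1/g)$ \\
    $g\ge3$ \cite{ChengFolz,Elementary} & $2d$ \\
    $\Delta=O(d)$ \cite{CK} & $\Omega(gd/\log d)$ \\
    $\Delta\le e^{O(d)}$, or $g=O(d/\log d)$ (this paper)
      & $\boldsymbol{\Omega(gd)}$ \\
    $\Delta\le e^{o(d)}$, or $g=o(d/\log d)$ (this paper)
      & $\boldsymbol{(1/2-o(1))gd}$ \\
    \bottomrule
  \end{tabular}
  \caption{Longest paths for girth $g$, minimum out-degree $d$ and maximum
  in-degree $\Delta$.}
  \label{tab:progress}
\end{table}

\subsection{Our Contributions}

\begin{itemize}
\item We prove the conjecture of Cheng and Keevash for regular digraphs
(Corollary~\ref{cor:regular}).  The bound \eqref{eq:linear} removes the factor
$\log d$ from their theorem, and it allows exponential in-degrees in place of
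linear ones.

\item With no assumption on the in-degrees, we prove the conjecture for
$g=O(d/\log d)$.  It follows that $\ell(D)/d=\Omega(\sqrt{g/\log g})$ for every
digraph (Corollary~\ref{cor:ratio}).

\item When $\ln\Lambda=o(d)$, we obtain the optimal constant $1/2$.  For
subexponential in-degrees the error term is uniform in $g$
(Section~\ref{sec:tight}).

\item The proof rests on a weighted form of the packing inequality of
\cite{Siv} (Lemma~\ref{lem:packing}).  A second lemma shows that the number of
real choices made while building the path is at most polynomial in $d$, however
large $g$ is, unless a long path already exists (Lemma~\ref{lem:free}).
\end{itemize}

\section{From Random In-Neighbors to Long Paths}\label{sec:search}

By deleting arcs, we assume throughout Sections~\ref{sec:search}--\ref{sec:free}
that every out-degree is exactly $d$.  Every cycle still has length at least
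$g$, and every in-degree is at most $\Delta$.  Counting arcs gives
$\Delta\ge d$, so $\Lambda\ge d$.  We write $\ell=\ell(D)$.  We often use the
fact that a closed walk of positive length has length at least $g$.

Let $\dist(u,w)$ be the length of a shortest path from $u$ to $w$ in $D$, or
$\infty$ if there is none.  Fix an integer $r$ with $0\le r<g$.  Write
$u\prec w$ if $u\ne w$ and $\dist(u,w)\le r$.  This relation need not be
transitive.  Define
\[
  X(u,w)=
  \begin{cases}
    \min\{\dist(u,w),g\}&\text{if }u\ne w,\\
    g&\text{if }u=w.
  \end{cases}
\]
Thus $X(u,w)\ge r+1$ unless $u\prec w$.

\paragraph{The search.}
We build a path backwards from its last vertex.  Let $H_0$ be the vertex set of
a strong component of $D$ that no arc leaves, and choose $v_0\in H_0$.  Suppose
that $D[H_j]$ is strongly connected and $v_j\in H_j$.  If $H_j=\{v_j\}$, stop.
Otherwise, step $j$ is as follows.
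\begin{enumerate}
\item Let $H_{j+1}$ be the vertex set of a strong component of
$D[H_j\setminus\{v_j\}]$ that sends no arc to the other components.
\item Let $N_j$ be the set of in-neighbors of $v_j$ in $H_{j+1}$.  It is
nonempty, because some arc of $D[H_j]$ leaves $H_{j+1}$, and such an arc must
end at $v_j$.
\item Regard $(N_j,\prec)$ as a digraph, and let $S_j$ be a strong component of
it that no arc enters.  Choose $v_{j+1}\in S_j$.
\end{enumerate}
Call step $j$ \emph{free} if $|S_j|\ge2$.  By the choice of $S_j$,
\begin{equation}\label{eq:initial}
  \text{if $u\in N_j$, $w\in S_j$ and $u\prec w$, then $u\in S_j$ and step $j$
  is free.}
\end{equation}

\begin{proposition}\label{prop:search}
Let $d\ge2$, $\lambda>0$, $B,M\ge1$ and $e^{-\lambda(r+1)}\le\rho\le1$.  Suppose
that every run of the search has at most $B$ free steps.  Suppose also that
every nonempty set $S$ of at most $\Delta$ vertices carries a probability
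distribution $p$ such that
\begin{enumerate}
\item[(i)] $\sum_{w\in S}p(w)e^{-\lambda X(u,w)}\le\rho$ for every $u\in S$, and
\item[(ii)] $|\{u\in S:u\prec w\}|\le M$ whenever $p(w)>0$.
\end{enumerate}
Then
\begin{equation}\label{eq:transfer}
  \lambda\ell\ge(d-2)\ln(1/\rho)-\ln(BM).
\end{equation}
\end{proposition}

\begin{proof}
Consider any run of the search, and let it stop with $H_m=\{z\}$, where
$z=v_m$.  The vertices $v_j$ are distinct, so
$v_m\to v_{m-1}\to\cdots\to v_0$ is a path and $m\le\ell$.  By induction on $j$,
every arc leaving $H_j$ ends in $\{v_0,\ldots,v_{j-1}\}$.  Hence the
out-neighbors of $z$ are $v_{j_1},\ldots,v_{j_d}$ for some
$j_1<\cdots<j_d<m$.  Since $z$ lies in every $H_j$, we have $z\in N_j$ exactly
when $j\in\{j_1,\ldots,j_d\}$.

For $1\le i<d$, put $X_i=X(z,v_{j_i+1})$.  Here $v_{j_i+1}\ne z$, and the path
\[
  z\longrightarrow v_{j_{i+1}}\longrightarrow\cdots\longrightarrow v_{j_i+1}
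\]
has length $j_{i+1}-j_i$.  Therefore
\begin{equation}\label{eq:gaps}
  \sum_{i=1}^{d-1}X_i\le j_d-j_1\le\ell.
\end{equation}

We now specify the choices.  Each vertex $u$ has a weight $\omega(u)$, initially
zero.  At step $j$, let $p$ be the given distribution on $S_j$.  The inequality
in (i) also holds for $u\in N_j\setminus S_j$, since \eqref{eq:initial} gives
$X(u,w)\ge r+1$ for all $w\in S_j$.  By averaging, some $w$ with $p(w)>0$
satisfies
\[
  \sum_{u\in N_j}\omega(u)\,\frac{e^{-\lambda X(u,w)}}{\rho}
  \le\sum_{u\in N_j}\omega(u).
\]
Take $v_{j+1}=w$, and multiply $\omega(u)$ by $e^{-\lambda X(u,w)}/\rho$ for each
$u\in N_j$.  Then give weight $1$ to every $u\in N_j$ that has weight zero and
satisfies $u\prec w$.  The multiplication does not increase the total weight.
By \eqref{eq:initial} and (ii), the second operation adds at most $M$ at a free
step and nothing at any other step.  So the total weight never exceeds $BM$.

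Put $F_i=e^{-\lambda X_i}/\rho$.  We have $F_i\le1$ unless $z\prec v_{j_i+1}$.
If no $i<d$ satisfies $z\prec v_{j_i+1}$, then
$\lambda\sum_iX_i\ge(d-1)\ln(1/\rho)$, and \eqref{eq:gaps} gives
\eqref{eq:transfer}.  Otherwise let $h$ be the least such $i$.  The vertex $z$
receives weight $1$ at step $j_h$, and its weight just before step $j_d$ is
$\prod_{h<i<d}F_i$.  Since $F_i\le1$ for $i<h$,
\[
  \prod_{i<d,\ i\ne h}F_i\le BM.
\]
This product has $d-2$ factors.  Taking logarithms and using \eqref{eq:gaps}
proves \eqref{eq:transfer}.
\end{proof}

The distributions $p$ are constructed in Section~\ref{sec:packing}, and the
number of free steps is bounded in Section~\ref{sec:free}.  With those lemmas
the main theorem is a matter of choosing parameters.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first prove \eqref{eq:linear}.  Set
\[
  k=\bigl\lceil100\Lambda^{3/d}\bigr\rceil\le101\Lambda^{3/d}.
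\]
It suffices to show that $\ell\ge gd/(3k)$.  This follows from
\eqref{eq:trivial} if $d\le8$ or $g\le k$.  So suppose that $d\ge9$, $g>k$ and
$\ell<gd/(3k)$.  Take
\[
  r=\lceil g/k\rceil-1,\qquad
  s=\lfloor g/4\rfloor,\qquad
  \lambda=\frac{\ln k}{r+1},\qquad
  \rho=\frac4k,\qquad
  M=2k\Lambda.
\]
Then $kr<g$, $2(r+s)<g$ and $s\ge g/5$, so $\ell/s\le d/60$.  By
Lemma~\ref{lem:free}, we may take $B=e^{d/30}\ge(1+d/60)^2$.

Given $S$, choose $p$ by Lemma~\ref{lem:packing} if $|S|\le M$, and by
Lemma~\ref{lem:large} with $a=k$ if $|S|>M$.  In both cases (ii) holds, and each
$u\in S$ satisfies $u\prec w$ with probability at most $e/k$.  Thus
\[
  \sum_{w\in S}p(w)e^{-\lambda X(u,w)}
  \le\frac ek+e^{-\lambda(r+1)}=\frac{e+1}{k}\le\rho.
\]
Since $\ln\Lambda\le(d/3)\ln(k/100)$, Proposition~\ref{prop:search} gives
\[
  \begin{aligned}
  \lambda\ell
  &\ge(d-2)\ln\frac k4-\frac d{30}-\ln(2k)-\frac d3\ln\frac k{100}\\
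  &\ge\left(\frac{2d}3-3\right)\ln k
     +\left(\frac{\ln100}{3}-\ln4-\frac1{30}\right)d
  \ \ge\ \frac d3\ln k.
  \end{aligned}
\]
Hence $\ell\ge(r+1)d/3\ge gd/(3k)$, a contradiction.

We next prove \eqref{eq:sharp}.  For $d=1$ it follows from \eqref{eq:trivial}.
For $d\ge2$ we may assume that $d>36\ln\Lambda$, since otherwise the right-hand
side is not positive.  In particular, $\Lambda\ge d\ge25$.  We may also assume
that $\ell\le gd/2$.

If $g<4d$, take $r=\lceil g/2\rceil-1$.  Every run then has at most
$\ell<2d^2$ steps.  If $g\ge4d$, take
\[
  s=\left\lfloor\frac g{2d}\right\rfloor\ge\frac g{4d}
  \qquad\text{and}\qquad
  r=\lceil g/2\rceil-1-s.
\]
Then $r\ge0$ and $2(r+s)<g$, so Lemma~\ref{lem:free} allows at most
$(1+2d^2)^2$ free steps.  In both cases we may take $B=6d^4$, and
\[
  \frac{r+1}{g}\ge\frac12-\frac1{2d}.
\]

Put $M=2d\Lambda$ and $\mu=1/2-1/d$.  Given $S$, choose $p$ by
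Lemma~\ref{lem:half} if $|S|\le M$, and by Lemma~\ref{lem:large} with $a=d$ if
$|S|>M$.  Again (ii) holds.  Fix $u\in S$, draw $w$ from $p$, and let
$Y=X(u,w)/g\in[0,1]$.  In the first case $\E Y\ge1/2$.  In the second,
\[
  \E Y\ge\left(1-\frac1d\right)\left(\frac12-\frac1{2d}\right)\ge\mu.
\]
Hoeffding's lemma \cite{Hoeffding} states that
$\E e^{-tY}\le\exp(-t\,\E Y+t^2/8)$ for a random variable $Y\in[0,1]$ and real
$t$.  Therefore (i) holds with
\[
  t=\sqrt{\frac{56\ln\Lambda}{d}},\qquad
  \lambda=\frac tg,\qquad
  \rho=\exp\left(-t\mu+\frac{t^2}8\right).
\]
We have $\rho\le1$ because $t<5/4<8\mu$, and
$e^{-\lambda(r+1)}\le e^{-t\mu}\le\rho$.  Also
$BM=12d^5\Lambda\le\Lambda^7$.  Proposition~\ref{prop:search} now gives
\[
  \frac\ell g
  \ge(d-2)\mu-\frac{dt}8-\frac{7\ln\Lambda}{t}
  \ge\frac d2-2-\sqrt{\tfrac72\,d\ln\Lambda}
  \ge\frac d2-3\sqrt{d\ln\Lambda}.
  \qedhere
\]
\end{proof}

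\paragraph{Why the search works.}
Whatever choices are made, the search ends at a vertex $z$ whose $d$
out-neighbors all lie on the path.  The path is long if these out-neighbors are
widely spaced.  Each time the search reaches one of them, $z$ is itself an
available in-neighbor.  If the search moves to an in-neighbor that is far from
$z$, it cannot meet another out-neighbor of $z$ soon.  We do not know $z$ in
advance, so we use a distribution that is good for every candidate at once.

\paragraph{The exponential barrier.}
The price of not knowing $z$ is the term $\ln(BM)$ in \eqref{eq:transfer}.  The
factor $B$ is harmless.  The factor $M$ is controlled either by the in-degree or
by the number of vertices within distance $r$ of a vertex, and these are the two
terms in the definition of $\Lambda$.  For $r$ proportional to $g$, our value of
$\rho$ is a constant, so we can absorb $\ln M=O(d)$ but no more.  A sequence of
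digraphs with $\ell(D)/(gd)\to0$, if one exists, must have both
$\Delta^{1/d}\to\infty$ and $g\log d/d\to\infty$.

\section{The Weighted Packing Inequality}\label{sec:packing}

We use the minimax theorem in the following form.  If $A$ is a real matrix with
rows and columns indexed by a finite nonempty set $S$, then
\begin{equation}\label{eq:minimax}
  \min_p\max_{u\in S}\sum_{w\in S}p(w)A(u,w)
  =\max_q\min_{w\in S}\sum_{u\in S}q(u)A(u,w),
\end{equation}
where $p$ and $q$ range over the probability distributions on $S$.

\begin{lemma}\label{lem:packing}
Let $S$ be a nonempty set of vertices, and let $k\ge2$ be an integer with
$kr<g$.  For a probability distribution $q$ on $S$, put
$\theta=\min_{w\in S}q(\{u\in S:u\prec w\})$.  Then
\begin{equation}\label{eq:packing}
  k!\,\theta^{k-1}\le1.
\end{equation}
Consequently, there is a distribution $p$ on $S$ with
$p(\{w\in S:u\prec w\})\le e/k$ for every $u\in S$.
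\end{lemma}

\begin{proof}
Draw $x_1,\ldots,x_k$ independently from $q$.  For a permutation $\pi$ of
$\{1,\ldots,k\}$, let $E_\pi$ be the event
\[
  x_{\pi_1}\prec x_{\pi_2}\prec\cdots\prec x_{\pi_k}.
\]
Reveal the samples from right to left.  Given those already revealed, each new
relation holds with probability at least $\theta$.  Hence
$\Pr(E_\pi)\ge\theta^{k-1}$.

These events are pairwise disjoint.  To see this, suppose that $E_\pi$ and
$E_\sigma$ both occur, with $\pi\ne\sigma$.  Form a digraph on $\{1,\ldots,k\}$
with an arc from $i$ to $j$ when $x_i\prec x_j$.  Both $\pi$ and $\sigma$ are
Hamilton paths in it.  They disagree on the order of some two indices, and each
of these indices can then reach the other.  So this digraph has a cycle, of
length at most $k$.  Each arc of the cycle corresponds to a path in $D$ of
length between $1$ and $r$.  We obtain a closed walk in $D$ of positive length
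at most $kr<g$, which is impossible.  Summing over the $k!$ permutations proves
\eqref{eq:packing}.

Since $k!\ge e(k/e)^k\ge(k/e)^{k-1}$, we have $\theta\le e/k$ for every $q$.
Now apply \eqref{eq:minimax} with $A(u,w)=1$ if $u\prec w$ and $A(u,w)=0$
otherwise.
\end{proof}

The disjointness of the events $E_\pi$ is the injectivity argument of
\cite{Siv}.  An estimate $\theta=O(1/k)$ can also be obtained by applying the
theorem of Chv\'atal and Szemer\'edi \cite{CS} to a blow-up of $(S,\prec)$.

For the optimal constant we compare only the two orderings of a pair, but we
keep track of the distances.

\begin{lemma}\label{lem:half}
Every nonempty set $S$ of vertices carries a distribution $p$ such that
\[
  \sum_{w\in S}p(w)X(u,w)\ge\frac g2
  \qquad\text{for every }u\in S.
\]
\end{lemma}

\begin{proof}
We have $X(u,w)+X(w,u)\ge g$ for all $u$ and $w$.  Indeed, if neither term
equals $g$, then $u\ne w$ and the sum is the length of a closed walk through
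both vertices.  So every distribution $q$ on $S$ satisfies
\[
  \sum_{u,w\in S}q(u)q(w)X(u,w)\ge\frac g2.
\]
In particular, some $w$ has $\sum_uq(u)X(u,w)\ge g/2$.  Apply
\eqref{eq:minimax} with $A=-X$.
\end{proof}

When $S$ is very large, a uniform distribution on part of $S$ is enough.

\begin{lemma}\label{lem:large}
Let $d\ge2$ and $a\ge1$, and let $S$ be a set of vertices with
$2a\Lambda<|S|\le\Delta$.  There is a distribution $p$ on $S$ such that
$p(\{w\in S:u\prec w\})\le1/a$ for every $u\in S$, and
$|\{u\in S:u\prec w\}|\le2\Lambda$ whenever $p(w)>0$.
\end{lemma}

\begin{proof}
The hypothesis gives $\Lambda<\Delta$, so $\Lambda=d^{\,g}$.  For each $u$, the
number of vertices $w$ with $u\prec w$ is at most
\[
  d+d^2+\cdots+d^{\,r}<d^{\,r+1}\le\Lambda.
\]
Thus $S$ contains at most $\Lambda|S|$ pairs with $u\prec w$.  At least half of
the vertices $w\in S$ therefore satisfy $|\{u\in S:u\prec w\}|\le2\Lambda$.  Let
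$p$ be uniform on these vertices.  For each $u$, the probability that $u\prec w$
is at most $\Lambda/(|S|/2)<1/a$.
\end{proof}

\section{The Number of Free Steps}\label{sec:free}

The search may take about $gd$ steps, and $g$ may be much larger than any
exponential in $d$.  We show that few of the steps are free.  Each free step
offers a detour, and the girth condition keeps the detours at nearby steps
disjoint.

\begin{lemma}\label{lem:free}
Let $s\ge1$ be an integer with $2(r+s)<g$.  In every run of the search, any
block of at most $s$ consecutive steps contains at most $\ell/s$ free steps.
In particular, the run has at most $(1+\ell/s)^2$ free steps.
\end{lemma}

\begin{proof}
For each step $j$ we define a walk $Q_j$ from $v_{j+1}$ to $v_j$.  If the step is
not free, $Q_j$ is the arc $v_{j+1}\to v_j$.  If it is free, then $(S_j,\prec)$
is strongly connected and has at least two vertices.  So there is an infinite
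sequence
\[
  v_{j+1}=y_0\prec y_1\prec y_2\prec\cdots
\]
in $S_j$.  Joining consecutive terms by shortest paths gives an infinite walk in
$D$.  Every $y_i$ is an in-neighbor of $v_j$, so every vertex $x$ of this walk
has $\dist(x,v_j)\le r+1$.  Let $Q_j$ consist of the first $s$ arcs of the walk,
followed by a shortest path to $v_j$.

In both cases, $Q_j$ has length at most $s+r+1<g$, so it repeats no vertex.
Moreover,
\begin{equation}\label{eq:exit}
  \dist(x,v_j)\le r+1\qquad\text{for every vertex $x$ of $Q_j$}.
\end{equation}
If step $j$ is free, then $Q_j$ has length at least $s$.

Consider steps $a,\ldots,b$ with $b-a\le s-1$.  Let $Q$ be the concatenation of
$Q_b,Q_{b-1},\ldots,Q_a$.  We claim that $Q$ is a path.  Suppose that a vertex
$x$ occurs twice on $Q$.  The earlier occurrence is a nonfinal vertex of some
$Q_i$, and the later one is a noninitial vertex of some $Q_j$ with $j\le i$.
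Since $Q_i$ is a path, we have $j<i$ and $x\ne v_i$.

Now go from $x$ to $v_i$ by a shortest path.  Continue along
$v_i\to v_{i-1}\to\cdots\to v_{j+1}$, and then follow $Q_j$ back to $x$.  This is
a closed walk of positive length.  By \eqref{eq:exit}, its length is at most
\[
  (r+1)+(i-j-1)+(s+r+1)\le2(r+s)<g,
\]
a contradiction.  So $Q$ is a path.  Each free step in the block contributes at
least $s$ arcs to $Q$, which proves the first statement.

A run has at most $\ell$ steps, so it splits into at most $1+\ell/s$ such
blocks.  This proves the second statement.
\end{proof}

\section{Tightness}\label{sec:tight}

The constant $1/2$ in \eqref{eq:sharp} cannot be increased, as the example of
Cheng and Keevash \cite{CK} shows.  Let $g=2b$ with $b\ge2$.  Take vertices
$x_0,\ldots,x_d$ and, for each $i$, disjoint sets $U_{i,1},\ldots,U_{i,b-1}$ of
$d$ new vertices.  Include all arcs from each set to the next in the sequence
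\[
  \{x_i\},\quad U_{i,1},\quad\ldots,\quad U_{i,b-1},\quad\{x_j:j\ne i\}.
\]
Every out-degree is $d$, and every in-degree is at most $d^2$.  Along any walk,
successive visits to $\{x_0,\ldots,x_d\}$ are exactly $b$ arcs apart and are to
different vertices.  So the girth is $2b$.  A path makes at most $d+1$ such
visits, with fewer than $b$ arcs before the first and fewer than $b$ after the
last.  Hence
\[
  \ell(D)<(d+2)b=\left(\frac12+\frac1d\right)gd.
\]
Consider the digraphs of even girth $g\ge4$, minimum out-degree $d$ and maximum
in-degree at most $d^2$.  By \eqref{eq:sharp}, the least value of $\ell(D)$ among
them is $(1/2+o(1))gd$ as $d\to\infty$, uniformly in $g$.  The same formula holds
with no restriction on the in-degrees when $g\ge4$ is even and $g=o(d/\log d)$.

\section{Application to the Questions of Cheng and Keevash}

A digraph is \emph{$d$-regular} if every in-degree and every out-degree equals
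$d$.

\begin{corollary}\label{cor:regular}
Every $d$-regular digraph $D$ of girth $g$, with $d\ge1$, satisfies
\[
  \ell(D)\ge\max\left\{\frac1{909},\ \frac12-3\sqrt{\frac{\ln d}{d}}\right\}gd.
\]
\end{corollary}

\begin{proof}
Here $\Lambda=d$, and $d^{3/d}\le3$ for every positive integer $d$.  Apply
Theorem~\ref{thm:main}.
\end{proof}

Replacing each vertex of a cycle of length $g$ by $d$ copies gives a $d$-regular
digraph of girth $g$ with only $gd$ vertices.  So the corollary has the right
order of magnitude, and for large $d$ it is within a factor $2+o(1)$ of the
truth.

\begin{corollary}\label{cor:ratio}
Every digraph $D$ of girth $g$ and minimum out-degree $d\ge1$ satisfies
\[
  \frac{\ell(D)}{d}=\Omega\!\left(\sqrt{\frac{g}{\ln g}}\right),
\]
with an absolute implied constant.
\end{corollary}

\begin{proof}
By \eqref{eq:trivial}, we may assume that $g\ge5$ and $d>\sqrt{g\ln g}$.  Put
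$g'=\min\{g,\lfloor d/\ln d\rfloor\}\ge2$.  The function $x/\ln x$ increases for
$x\ge e$, and $e\le\sqrt{g\ln g}\le g$.  So $d/\ln d\ge\sqrt{g/\ln g}$, and hence
$g'\ge\frac12\sqrt{g/\ln g}$.  Apply \eqref{eq:linear} with $g'$ in place of $g$.
Then $\Lambda\le d^{\,g'}\le e^d$, which gives $\ell(D)\ge g'd/(303e^3)$.
\end{proof}

Two questions are left unanswered.  The first is the conjecture of Cheng and
Keevash outside the ranges of Theorem~\ref{thm:main}.  The second is whether the
constant for regular digraphs can be raised from $1/2$ to $1$ as $g$ and $d$
grow.  The example in Section~\ref{sec:tight} is not regular, so it does not
exclude this.

\end{document}
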